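\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\intr}{int}

\title{Optimal Calibration of Likelihood Ratio Confidence Regions\\ in Constrained Inverse Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inverting the likelihood ratio test gives confidence regions for linear functionals in constrained Gaussian inverse problems, including the intervals proposed by Burrus in 1964. Their coverage depends on one threshold, the largest null quantile over the constraint set. Batlle et al.\ determined this threshold for two surrogate statistics and left the likelihood ratio itself open. We address that problem in three ways. (i) For forward operators of rank $r\ge2$, we show that the optimal constant in the Burrus conjecture is the quantile of $\frac12\chi^2_{r-1}+\frac12\chi^2_r$, at every confidence level and also for several observable functionals. (ii) We show that this constant cannot be appreciably improved by an efficient problem-specific method: under non-negativity constraints, it is NP-hard to distinguish an optimal threshold of constant size from one of size $r-o(r)$. (iii) We calibrate exactly under one inequality, and calibrate each endpoint exactly under a sign condition that covers orthogonal designs and isotonic regression. As a consequence, from the two-sigma level upward, the Burrus conjecture fails for every invertible problem in which the functional interacts with a constraint. The two-sigma level is sharp.
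\end{abstract}

\section{Introduction}\label{sec:intro}

We consider observations
\begin{equation}\label{eq:model}
y=Kx^*+\eps,\qquad \eps\sim\mathcal N(0,I_n),\qquad x^*\in\cX,
\end{equation}
where $K\in\R^{n\times p}$ is a known operator of rank $r$ and $\cX$ is a known closed convex set. The leading example is $\cX=\R^p_+$. The target of inference is $Hx^*\in\R^k$, which we write as $h^\top x^*$ with $h\ne0$ when $k=1$. In the notation of \cite{BPS25}, the likelihood ratio statistic for the hypothesis $Hx^*=\mu$ and its inversion region are
\begin{equation}\label{eq:lr}
\lambda^2_c(\mu,y)=\inf_{x\in\cX,\,Hx=\mu}\|Kx-y\|^2-\inf_{x\in\cX}\|Kx-y\|^2,
\qquad
\mathcal R_t(y)=\{\mu:\lambda_c^2(\mu,y)\le t\}.
\end{equation}

Write $Q_{Z,1-\alpha}$ for the $(1-\alpha)$-quantile of a random variable $Z$. Let $Z_x=\lambda^2_c(Hx,Kx+\eps)$ and $Q(x)=Q_{Z_x,1-\alpha}$. We call $t$ \emph{valid} if $\mathcal R_t$ covers $Hx$ with probability at least $1-\alpha$ for every $x\in\cX$. This happens exactly when $t$ is at least
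\begin{equation}\label{eq:D}
D^*=\sup_{x\in\cX}Q(x).
\end{equation}
The \emph{calibration problem} is to find $D^*$. Burrus \cite{Burrus} conjectured that $Q_{\chi^2_1,1-\alpha}$ is valid whenever $k=1$ and $\cX=\R^p_+$. This was refuted in \cite{BPS23}.

The main results of Batlle et al.\ \cite{BPS25} solve the calibration problem for two larger statistics, $\lambda^2_u$ and $\lambda^1$. These replace the subtracted term in \eqref{eq:lr} by the unconstrained minimum and by zero, respectively, and their regions can be empty. Their quantiles are convex in $x$, and over a cone they are largest at the origin, so one simulation gives the optimal threshold. For $\lambda^2_c$ convexity fails, and \cite[Section 5]{BPS25} leaves open both the location of the maximizer and the existence of a calibration algorithm. We determine the worst case of $D^*$, extend calibration at the origin to $\lambda_c^2$ in several settings, and prove that no efficient general extension exists unless $\mathrm P=\mathrm{NP}$.

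\subsection{Related work}

The best previous threshold depending only on the rank is $Q_{\chi^2_r,1-\alpha}$, which goes back to Rust and Burrus \cite{RB}. Batlle et al.\ \cite[Section 5.2.1]{BPS25} show that it is optimal among gamma laws of scale $2$. A sampling-based calibration over a preliminary confidence set is developed in \cite{Stanley}.

The mixture $\frac12\chi^2_{r-1}+\frac12\chi^2_r$ is the classical extremal law for tests at the apex of a cone \cite{Perlman,KP}, and our extremal example is the classical one. What we add is the upper bound at every null point of a convex set, including interior points, where the classical comparison with a half-space is unavailable.

Null laws with nuisance parameters on the boundary are computed in \cite{SL,KS}, and more recently in \cite{BS,LBS}. These works describe the law at a given parameter, whereas \eqref{eq:D} is a supremum over parameters. For one inequality, Cox \cite{Cox} constructs a different valid interval and notes that the likelihood ratio interval with the $\chi^2_1$ threshold had not been shown to be valid. Theorem~\ref{thm:one} gives its exact worst-case coverage. The regression coefficients in our sign condition were used by Ketz and McCloskey \cite{KM} to build intervals of another kind. Encoding hard path problems in network polyhedra is a known technique; see, e.g., \cite{Khachiyan}.

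\subsection{Summary of contributions}

\begin{itemize}
\item \emph{The optimal constant.} At rank $r\ge2$, the smallest threshold that is valid for all non-negative single-functional problems with finite intervals is the quantile of $\frac12\chi^2_{r-1}+\frac12\chi^2_r$. The same constant is optimal for any $k<r$ observable functionals under convex constraints (Theorem~\ref{thm:universal}).
\item \emph{Matching hardness.} For invertible $K$, $k=1$ and $\cX=\R^p_+$, it is NP-hard to distinguish $D^*\le Q_{\chi^2_2,1-\alpha}+\delta$ from $D^*\ge Q_{\chi^2_p,1-\alpha}-p^\delta$ (Theorem~\ref{thm:hard}). Unconditionally, searching over the origin and all faces at infinity can miss $D^*$ by a factor of order $r$ (Proposition~\ref{prop:faces}).
\item \emph{Exact calibration.} We calibrate $\lambda^2_c$ under one inequality (Theorem~\ref{thm:one}), and each of its two sides under a sign condition (Theorem~\ref{thm:sign}). We also find the optimal threshold for the bounding boxes of \cite{BPS25}, another question left open there (Proposition~\ref{prop:box}).
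\item \emph{The range of the Burrus conjecture.} At levels from $2\Phi(2)-1\approx95.45\%$ upward, we identify all full column rank problems for which the conjecture holds. The classification fails at every lower level (Theorem~\ref{thm:burrus}).
\end{itemize}

Section~\ref{sec:warm} sets up the geometry and treats one constraint. Section~\ref{sec:universal} proves the optimal constant. Sections~\ref{sec:origin} and~\ref{sec:limits} contain the positive and negative results for individual problems, and Section~\ref{sec:discussion} lists what remains open. Throughout, $\varphi$ and $\Phi$ are the standard normal density and distribution function, $z_\alpha=\Phi^{-1}(1-\alpha)$, $u_\pm=\max(\pm u,0)$, and $\preceq$ is stochastic order.

\section{Warming up with a single constraint}\label{sec:warm}

\subsection{Geometry of the statistic}

For $x\in\cX$, define the closed convex sets
\[
C_x=\overline{K(\cX-x)},\qquad N_x=\overline{K((\cX-x)\cap\ker H)},
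\]
so that $0\in N_x\subseteq C_x$. Then $Z_x=\cT_x(\eps)$, where
\[
\cT_x(\eps)=\dist^2(\eps,N_x)-\dist^2(\eps,C_x).
\]
The component of $\eps$ orthogonal to the range of $K$ cancels. We therefore identify this range with $\R^r$ and take $\eps\sim\mathcal N(0,I_r)$. Interiors and boundaries refer to $\R^r$.

The following lemma replaces convexity. Its two ingredients are standard; see, e.g., \cite{HSS} for a related use.

\begin{lemma}[Lipschitz property]\label{lem:lip}
Let $N\subseteq C$ be non-empty closed convex sets and $\cT=\dist^2(\cdot,N)-\dist^2(\cdot,C)$. Then $\sqrt{\cT}$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
The function $\cT$ is continuously differentiable, with gradient $2(\Pi_C-\Pi_N)$, where $\Pi$ denotes projection. Since $\Pi_Ny\in C$, we have $\langle y-\Pi_Cy,\Pi_Ny-\Pi_Cy\rangle\le0$, which gives $\|\Pi_Cy-\Pi_Ny\|^2\le\cT(y)$. Hence the gradient of $\sqrt{\cT+\eta}$ has norm at most one for every $\eta>0$. Let $\eta\to0$.
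\end{proof}

\subsection{Exact calibration under one inequality}

In the rest of this section, $k=1$ and $K$ has full column rank. Put $\Sigma=(K^\top K)^{-1}$ and let
\[
\varrho(a)=\frac{a^\top\Sigma h}{\sqrt{(a^\top\Sigma a)(h^\top\Sigma h)}}
\]
be the correlation between the least squares estimates of $a^\top x^*$ and $h^\top x^*$. For $t>0$ and $0<\beta<\pi/2$, define
\[
\Delta_t(\beta)=\frac1{2\pi}\int_0^\beta\Big(e^{-t/2}+e^{-\frac t2\sec\beta\sec u}-2e^{-\frac t2\sec^2u}\Big)\,du.
\]

\begin{theorem}[Worst-case error under one inequality]\label{thm:one}
Let $\cX=\{x:a^\top x\le b\}$ and $|\varrho(a)|=\sin\beta$ with $0<\beta<\pi/2$. If $a^\top x=b$, then $\PP(Z_x>t)=\PP(\chi^2_1>t)+\Delta_t(\beta)$. Moreover,
\[
\sup_{x\in\cX}\PP(Z_x>t)=\PP(\chi_1^2>t)+\max\{\Delta_t(\beta),0\}.
\]
\end{theorem}

\begin{proof}
In the range of $K$, the constraint and the null hyperplane have normals $K\Sigma a$ and $K\Sigma h$. The cosine of their angle is $\varrho(a)$, and directions orthogonal to both cancel. After an isometry of the remaining plane, the constraint is $y_2\ge0$ and the null set is the ray spanned by $d=(\sin\beta,\cos\beta)$. The data are $y\sim\mathcal N(\sigma d,I_2)$, where $\sigma\ge0$ is proportional to the slack. In the orthonormal coordinates $w=\langle y,d\rangle$ and $u=y_1\cos\beta-y_2\sin\beta$, the statistic is
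\[
\Lambda=u^2+w_-^2-(w\cos\beta-u\sin\beta)_-^2 .
\]

\emph{On the boundary.} Let $\sigma=0$. At polar angle $\phi$, the ratio $\ell(\phi)=\Lambda/\|y\|^2$ equals
\[
\cos\beta\cos(\beta+2\phi),\qquad \cos^2(\phi+\beta),\qquad 1,\qquad \cos^2\phi
\]
on $[-\beta,0]$, $[0,\pi-\beta]$, $[\pi-\beta,\pi]$ and $[\pi,2\pi-\beta]$, respectively. Since $\|y\|^2\sim\chi^2_2$ is independent of $\phi$, we have $\PP(\Lambda>t)=\frac1{2\pi}\int e^{-t/(2\ell(\phi))}d\phi$. Subtracting $\PP(\chi^2_1>t)=\frac1{2\pi}\int_0^{2\pi}e^{-\frac t2\sec^2\phi}d\phi$ leaves $\Delta_t(\beta)$.

\emph{Away from the boundary.} Let $g(w)=\PP(\Lambda\le t\mid w)-\PP(\chi^2_1\le t)$, which does not depend on $\sigma$. For $w\ge0$ we have $\Lambda\le u^2$, so $g(w)\ge0$, and $g(w)\to0$ as $w\to\infty$. For $w=-v\le0$, the event $\Lambda\le t$ is $u_1\le u\le u_2$, where
\[
u_2=\frac{v\sin\beta+\sqrt t}{\cos\beta},\qquad
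u_1=\begin{cases}-\sqrt{t-v^2},&v\le\sqrt t\sin\beta,\\[2pt]
(v\sin\beta-\sqrt t)/\cos\beta,&v\ge\sqrt t\sin\beta.\end{cases}
\]
The derivative of $v\mapsto g(-v)$ is $\varphi(u_2)\tan\beta-\varphi(u_1)u_1'$. It is decreasing in the first range of $v$. It is negative in the second, where $u_1'=\tan\beta$ and $|u_1|<u_2$. Thus $g(-v)$ first increases and then decreases.

Put $\kappa=\max\{\Delta_t(\beta),0\}$. We have shown that either $g+\kappa\ge0$ everywhere, or $g+\kappa$ changes sign once, from negative to positive, at some $w_0$. In the latter case, the usual monotone likelihood ratio argument gives
\[
\int(g+\kappa)(w)\,\varphi(w-\sigma)\,dw\ \ge\ e^{\sigma w_0-\sigma^2/2}\int(g+\kappa)(w)\,\varphi(w)\,dw
=e^{\sigma w_0-\sigma^2/2}\big(\kappa-\Delta_t(\beta)\big)\ge0.
\]
In both cases, $\PP(\Lambda>t)\le\PP(\chi^2_1>t)+\kappa$ for all $\sigma$. Equality holds at $\sigma=0$ or in the limit $\sigma\to\infty$.
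\end{proof}

\subsection{When the Burrus conjecture holds}

\begin{lemma}[Sign of the excess error]\label{lem:sign}
If $t\ge4$, then $\Delta_t(\beta)>0$ for all $0<\beta<\pi/2$. If $0<t<4$, then $\Delta_t(\beta)<0$ for all sufficiently small $\beta>0$.
\end{lemma}

\begin{proof}
Put $\theta=t/2$ and $c=\sec\beta=1+s$. Differentiating and substituting $v=c\sec u$ gives
\[
2\pi\Delta_t'(\beta)=\theta\int_1^{c^2}e^{-\theta v}dv-\theta\int_c^{c^2}\frac{\tan\beta}{\tan u}\,e^{-\theta v}dv .
\]
Split the first integral at $c$ and write $\sec u=1+s\tau$. We obtain $2\pi\Delta_t'(\beta)=\theta se^{-\theta c}\,\Psi$, where
\[
\Psi=\int_0^1e^{\theta s\tau}d\tau-cJ,\qquad
J=\int_0^1\Bigg(\sqrt{\frac{2+s}{\tau(2+s\tau)}}-1\Bigg)e^{-\theta cs\tau}d\tau .
\]
Since $\Delta_t(0+)=0$, it suffices to find the sign of $\Psi$. We use that $\int_0^1(\tau^{-1/2}-1)\tau^jd\tau$ equals $1,\frac16,\frac1{15}$ for $j=0,1,2$, and that $\int_0^1\tau^{-1/2}(1-\tau)d\tau=\frac43$. As $s\to0$, these give $J=1+s/3-\theta s/6+O(s^2)$. Hence $\Psi=\frac23(\theta-2)s+O(s^2)$, which proves the second claim.

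The quantity $\Psi$ increases with $\theta$, so for the first claim we may take $\theta=2$. The first term of $\Psi$ then exceeds $1+s+\frac23s^2+\frac13s^3$. Since $\sqrt{(2+s)/(2+s\tau)}\le1+s(1-\tau)/4$,
\[
J\le\frac s3+\int_0^1(\tau^{-1/2}-1)e^{-2cs\tau}d\tau .
\]
If $s\ge1$, then $cJ\le(1+s)(1+s/3)\le1+s+\frac23s^2$. If $s\le1$, the bound $e^{-z}\le1-z+z^2/2$ gives
\[
J\le1-\frac{s^2}3+\frac{2c^2s^2}{15}\le1+\frac{s^2}5,
\]
so $cJ\le1+s+\frac15s^2+\frac15s^3$. In both cases $\Psi>0$.
\end{proof}

Let $\cX=\{x:Ax\le0\}$ have non-empty interior, with each row $a_j$ of $A$ defining a facet. We call the problem \emph{decoupled} if $\varrho(a_j)\in\{0,\pm1\}$ for all $j$.

For $\cX=\R^p_+$ this is very restrictive. Some coordinate $i$ of $\Sigma h$ is nonzero, which forces $h$ to be a multiple of $e_i$, and then $\Sigma_{ij}=0$ for $j\ne i$. So the problem is decoupled exactly when the functional is a multiple of one coordinate whose column in $K$ is orthogonal to all the others.

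\begin{theorem}[The two-sigma threshold]\label{thm:burrus}
Let $K$ have full column rank, let $\cX$ be a cone as above, and put $t=Q_{\chi^2_1,1-\alpha}$.
\begin{enumerate}
\item[(i)] If $t\ge4$, then $t$ is valid if and only if the problem is decoupled.
\item[(ii)] If $t<4$, then $t$ is valid for some problem with $\cX=\R^2_+$ that is not decoupled.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $u$ be the coordinate of $\eps$ along $K\Sigma h$. In a decoupled problem, $C_x=C'\times I$ and $N_x=C'\times\{0\}$, where $I$ is an interval on the $u$-axis. Hence $Z_x\le u^2$, and $t$ is valid.

Otherwise, take $x$ in the relative interior of a facet with $|\varrho(a_j)|=\sin\beta\in(0,1)$. As $R\to\infty$, the sets $\cX-Rx$ increase to $\{z:a_j^\top z\le0\}$. So $\cT_{Rx}$ converges pointwise to the boundary statistic of Theorem~\ref{thm:one}. By Fatou's lemma and Lemma~\ref{lem:sign}, $\liminf_R\PP(Z_{Rx}>t)\ge\alpha+\Delta_t(\beta)>\alpha$.

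(ii) Choose $\beta$ with $\Delta_t(\beta)<0$. Let $h=e_1$, and let $K$ have unit columns with inner product $\sin\beta$. By Theorem~\ref{thm:one}, $t$ is valid under the single constraint $x_2\ge0$. Adding $x_1\ge0$ leaves $N_x$ unchanged and shrinks $C_x$, so it can only decrease $Z_x$.
\end{proof}

Part (ii) confirms the suggestion in \cite[Section 8]{BPS25} that the $\chi^2_1$ threshold is valid for some nontrivial problems, including at the $95\%$ level. Part (i) shows that, for full column rank, this stops at $95.45\%$.

\section{The optimal constant at a given rank}\label{sec:universal}

Let $\bar\chi^2_r$ denote the mixture $\frac12\chi^2_{r-1}+\frac12\chi^2_r$. It is the law of $\|\eps\|^2-(\eps_1)_+^2$ for $\eps\sim\mathcal N(0,I_r)$. Recall from \cite[Section 2.2]{BPS25} that, for a polyhedral cone $\cX$, finite intervals are possible exactly when
\begin{equation}\label{eq:finite}
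d\in\cX,\quad Kd=0\quad\Longrightarrow\quad h^\top d=0.
\end{equation}

\begin{theorem}[Optimal constant]\label{thm:universal}
Let $r=\rank K\ge2$, and assume one of the following:
\begin{enumerate}
\item[(a)] $\cX$ is closed and convex, the rows of $H$ lie in the row space of $K$, and $\rank H<r$;
\item[(b)] $\cX$ is a polyhedral cone, $k=1$, and \eqref{eq:finite} holds.
\end{enumerate}
Then $Z_x\preceq\bar\chi^2_r$ for all $x\in\cX$, so $D^*\le Q_{\bar\chi^2_r,1-\alpha}$.

Conversely, fix $1\le k<r$ and $0<\alpha<1$. The supremum of $D^*$ over problems with $\cX=\R^r_+$, invertible $K$ and $\rank H=k$ equals $Q_{\bar\chi^2_r,1-\alpha}$.
\end{theorem}

The idea is that $\cT_x$ has a zero at every distance from the origin. By Lemma~\ref{lem:lip}, the acceptance region then contains a cap on every sphere. We first locate the zeros.

\begin{lemma}[Zeros of every norm]\label{lem:zeros}
Under (a) or (b), for each $x\in\cX$ and $\rho\ge0$ there is a point $\zeta$ with $\|\zeta\|=\rho$ and $\cT_x(\zeta)=0$.
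\end{lemma}

\begin{proof}
The function $\cT_x$ vanishes on the convex set $N_x\ni0$, so we are done if $N_x$ is unbounded. Suppose next that $N_x$ contains a boundary point $c$ of $C_x$, and let $\nu$ be an outer normal there. All points $c+s\nu$ with $s\ge0$ project to $c$ on both sets. Then $\cT_x$ vanishes on the unbounded path $[0,c]\cup(c+\R_+\nu)$, and we are again done. It remains to exclude the case that $N_x$ is bounded and contained in $\intr C_x$.

Under (a), $N_x$ is the closure of $K(\cX-x)\cap L$, where $L=K(\ker H)$ has dimension $r-\rank H\ge1$. Follow a ray of $L$ from the origin. Either it stays in $K(\cX-x)$, and $N_x$ is unbounded, or its exit point lies in $N_x\cap\partial C_x$.

Under (b), put $C=K\cX$ and $N(\mu)=\{Kx':x'\in\cX,\ h^\top x'=\mu\}$. Suppose that $N(\mu)$ is non-empty, bounded and contained in $\intr C$. Since $N(0)$ is a cone and $N(\mu)+N(0)\subseteq N(\mu)$, we have $N(0)=\{0\}$. If $h$ takes both signs on $\cX$, then $N(1)+N(-1)=\{0\}$. In that case $C$ is a line, which has no interior because $r\ge2$.

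We may therefore assume $h\ge0$ on $\cX$, so that every nonzero point of $C$ lies in some $N(\mu')$ with $\mu'>0$. By \eqref{eq:finite}, $C$ contains no line. Hence $0\notin\intr C$, which forces $\mu>0$. But then $C\setminus\{0\}=\bigcup_{s>0}sN(\mu)\subseteq\intr C$. So $C\setminus\{0\}$ is non-empty, open and closed in the connected set $\R^r\setminus\{0\}$. Thus $C=\R^r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Fix $t>0$ and condition on $\|\eps\|=R$. If $R^2\le t$, then $\cT_x(\eps)\le\|\eps\|^2\le t$. If $R^2>t$, Lemma~\ref{lem:zeros} gives a unit vector $u$ such that $\zeta=\sqrt{R^2-t}\,u$ is a zero of $\cT_x$. By Lemma~\ref{lem:lip},
\[
\cT_x(\eps)\le\|\eps-\zeta\|^2=2R^2-t-2\sqrt{R^2-t}\,\langle\eps,u\rangle .
\]
The right side is at most $t$ on the cap $\langle\eps,u\rangle\ge\sqrt{R^2-t}$. This cap is a rotation of the part of the sphere where $\|\eps\|^2-(\eps_1)_+^2\le t$. Integrating over $R$ gives $\PP(Z_x\le t)\ge\PP(\bar\chi^2_r\le t)$.

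For the converse, let the first row of $H$ be $\one^\top$, and let $K=I-(1-\eta)\one\one^\top/r$ with $\eta>0$. At $x=0$ we have $N_0=\{0\}$. The cone $C_0$ lies in the half-space $\{y:\one^\top y\ge0\}$, and it contains any given interior point of this half-space once $\eta$ is small. Hence $Z_0\to\|\eps\|^2-(\one^\top\eps)_-^2/r$ as $\eta\to0$, and the limit has law $\bar\chi^2_r$.
\end{proof}

At $r=2$ and the $95\%$ level, the threshold falls from $5.99$ to $5.14$. The gain over $\chi^2_r$ is about half a degree of freedom, and the theorem shows that no more is available.

\begin{remark}[The hypotheses are needed]
Without (a) or (b), the law $\chi^2_r$ is attained or approached under non-negativity constraints. For $\rank H=r$, take $K=H=I$ and $x$ far from the boundary. For infinite intervals, take $K=(I,-I)$, $h=\one$ and $x=0$. For finite regions with $k=2$, write $x=(x_0,w,w')$ and $\rho=\one^\top(w+w')$, put $Kx=(x_0+\rho,w-w')$ and $Hx=(x_0,\rho)$, and let $x=(R,0,0)$ with $R\to\infty$. In each case $N_x=\{0\}$, and $C_x$ equals or increases to $\R^r$.
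\end{remark}

\section{Extending calibration at the origin}\label{sec:origin}

\subsection{One-sided likelihood ratios}

Let $k=1$, let $K$ have full column rank, and let $\cX=\{x:Ax\le b\}$, where $A$ has $m$ linearly independent rows. The two endpoints of $\mathcal R_t$ are governed by
\[
\lambda^\pm(\mu,y)=\min_{x\in\cX,\ \pm(h^\top x-\mu)\le0}\|Kx-y\|^2-\min_{x\in\cX}\|Kx-y\|^2 .
\]
The lower endpoint exceeds $\mu$ exactly when $\lambda^+>t$, and the upper endpoint is below $\mu$ exactly when $\lambda^->t$. By convexity, $\lambda^2_c=\max\{\lambda^+,\lambda^-\}$.

For a set $S$ of rows, let $\gamma^S=(A_S\Sigma A_S^\top)^{-1}A_S\Sigma h$, where $\Sigma=(K^\top K)^{-1}$. We call the problem \emph{sign-coherent} if the rows can be partitioned into $J_+$ and $J_-$ so that $\pm\gamma^S_j\ge0$ for all $S$ and all $j\in S\cap J_\pm$. In that case, define
\[
Z^\pm=\min_{A_{J_\mp}z\le0,\ \pm h^\top z\le0}\|Kz-\eps\|^2-\min_{A_{J_\mp}z\le0}\|Kz-\eps\|^2 .
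\]
Thus $Z^\pm$ is the one-sided statistic at the origin after the constraints in $J_\pm$ are deleted.

\begin{theorem}[Exact one-sided calibration]\label{thm:sign}
In a sign-coherent problem, for every $t\ge0$,
\[
\sup_{x\in\cX}\PP\big(\lambda^\pm(h^\top x,Kx+\eps)>t\big)=\PP(Z^\pm>t).
\]
\end{theorem}

\begin{proof}
Replacing $h$ by $-h$ exchanges the two claims, so we treat $\lambda^+$. Fix $\eps$. The slack $s=b-Ax$ ranges over all of $\R^m_+$. For $\nu\ge0$, let $F_s(\nu)$ be the minimum of $\|Kz-\eps\|^2+2\nu h^\top z$ over $Az\le s$, and let $z(s,\nu)$ be the minimizer. This minimizer is the projection, in the $K^\top K$ metric, of $z^0=\Sigma(K^\top\eps-\nu h)$ onto a translate of the fixed cone $\{Az\le0\}$. It is therefore continuous in $(s,\nu)$. Strong duality for quadratic programs and the envelope theorem give
\begin{equation}\label{eq:dual}
\lambda^+=\sup_{\nu\ge0}\big(F_s(\nu)-F_s(0)\big)=\sup_{\nu\ge0}\ 2\int_0^\nu h^\top z(s,v)\,dv .
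\end{equation}

If $S$ is the active set, the optimality conditions yield
\[
h^\top z(s,\nu)=h^\top z^0+(\gamma^S)^\top(s_S-A_Sz^0).
\]
As a function of $s_j$, the left side is thus a continuous selection from finitely many affine functions, with slopes $\gamma_j^S$ or $0$. It is non-decreasing for $j\in J_+$ and non-increasing for $j\in J_-$. By \eqref{eq:dual}, the same holds for $\lambda^+$. Set $s_j=0$ on $J_-$ and let $s_j\to\infty$ on $J_+$. Then $\lambda^+$ increases to $Z^+$, because the constraints in $J_+$ are eventually inactive in both minimizations. The claim follows by monotone convergence.
\end{proof}

Using $Q_{Z^+,1-\alpha/2}$ for the lower endpoint and $Q_{Z^-,1-\alpha/2}$ for the upper endpoint therefore gives a valid interval in which each side is optimally calibrated. The two-sided threshold is also determined up to a dimension-free error.

\begin{corollary}[Two-sided threshold]\label{cor:two}
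In a sign-coherent problem, let $q=\max\{Q_{Z^+,1-\alpha},Q_{Z^-,1-\alpha}\}$. Then
\[
\sqrt q\le\sqrt{D^*}\le\sqrt q+z_{\alpha/2}-z_\alpha .
\]
At the $95\%$ level, the two bounds differ by less than $0.32$.
\end{corollary}

\begin{proof}
The lower bound follows from $\lambda^2_c\ge\lambda^\pm$. By the Gaussian isoperimetric inequality \cite{Borell}, the $\kappa$-neighborhood of a set of standard Gaussian measure at least $\Phi(z)$ has measure at least $\Phi(z+\kappa)$. Together with Lemma~\ref{lem:lip}, this gives $\PP(\sqrt{Z^\pm}>\sqrt q+z_{\alpha/2}-z_\alpha)\le\alpha/2$. Now apply Theorem~\ref{thm:sign} and a union bound.
\end{proof}

\begin{example}[Sign-coherent problems]
For $\cX=\R^p_+$ we have $A=-I$. With $G=K^\top K$ and $F=S^c$, block inversion gives $\gamma^S=-(h_S-G_{SF}G_{FF}^{-1}h_F)$.
\begin{enumerate}
\item[(i)] If $K$ has orthogonal columns, then $\gamma^S=-h_S$, so every $h$ is allowed.
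\item[(ii)] Suppose that $G$ has non-positive off-diagonal entries and $h\ge0$. Then $G_{FF}^{-1}\ge0$ entrywise, so we can take $J_+=\emptyset$. The lower endpoint is calibrated at the origin, and the upper endpoint of Burrus's interval is exactly calibrated.
\item[(iii)] In isotonic regression, $K=I$, $a_j=e_j-e_{j+1}$ and $h=e_i$. Here $A_S^\top\gamma^S=e_i-\one_B/|B|$, where $B$ is the block of indices tied to $i$ by $S$. The $\gamma_j^S$ are the partial sums of this vector, so $J_-=\{j<i\}$ and $J_+=\{j\ge i\}$.
\end{enumerate}
\end{example}

\subsection{Bounding boxes for multiple functionals}

Let $f(y)$ be $0$ or $\min_{x\in\R^p}\|Kx-y\|^2$, corresponding to $\lambda^1$ or $\lambda_u^2$, and let $h_i^\top$ be the rows of $H$. The simultaneous intervals of \cite{BPS25} form the box
\[
\prod_{i=1}^k\big\{h_i^\top x:\ x\in\cX,\ \|Kx-y\|^2\le f(y)+t\big\}.
\]
There the box inherits the threshold of the smaller convex region inside it, and \cite[Section 5.2]{BPS25} asks how far this can be lowered. The monotonicity argument of that paper answers the question once it is applied to a maximum of statistics.

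\begin{proposition}[Optimal threshold for boxes]\label{prop:box}
If $\cX$ is a polyhedral cone, the smallest $t$ for which the box has coverage $1-\alpha$ is the $(1-\alpha)$-quantile of
\[
\max_{1\le i\le k}\ \min_{z\in\cX,\ h_i^\top z=0}\|Kz-\eps\|^2-f(\eps).
\]
\end{proposition}

\begin{proof}
Since $f(Kx+\eps)=f(\eps)$, the box covers $Hx$ exactly when the displayed quantity, with $\cX-x$ in place of $\cX$, is at most $t$. We have $\cX-x\supseteq\cX$, with equality at $x=0$.
\end{proof}

The threshold of \cite{BPS25} imposes all the equations $h_i^\top z=0$ at once, so it is never smaller. For $K=H=I_p$ and $\cX=\R^p_+$, it is $(1+o(1))p$. The optimal threshold is the quantile of $\max_i(\eps_i)_+^2+\sum_j(\eps_j)_-^2$, which is $(\frac12+o(1))p$.

\section{Limits of problem-specific calibration}\label{sec:limits}

In this section $k=1$ and $\cX=\R^p_+$, as in the Burrus conjecture.

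\subsection{Maximizers away from the faces}

At each maximizer found so far, every slack is zero or infinite. The natural analogue of the extreme point theorem of \cite{BPS25} would say that this always holds. Then $D^*$ would be the largest of the finitely many values $\lim_{R\to\infty}Q(Rx)$, one for each face, with $x=0$ giving the origin. This is false by a factor of order $r$.

\begin{proposition}[Faces do not suffice]\label{prop:faces}
For every $r\ge4$, $0<\alpha<1$ and $\delta>0$, there is a problem of rank $r$ satisfying \eqref{eq:finite} such that
\[
\limsup_{R\to\infty}Q(Rx)\le Q_{\chi^2_2,1-\alpha}\ \text{ for all }x\ge0,
\qquad\text{but}\qquad D^*\ge Q_{\chi^2_{r-1},1-\alpha}-\delta .
\]
\end{proposition}

\begin{proof}
For small $\eta>0$, let $B\subset\R^{r-1}$ be a polytope lying between the centered balls of radii $1-\eta$ and $1$. For each vertex $v$ of $B$, give $K$ a column $(1,\eta v)$ with $h$-entry $1$ and a column $(1,\eta^2v)$ with $h$-entry $0$. The first row of $K$ ensures \eqref{eq:finite}. The possible values of $(Kx,h^\top x)$ are the triples $(b,z,\mu)$ with
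\[
0\le\mu\le b,\qquad z\in\rho B,\qquad \rho=\eta\mu+\eta^2(b-\mu).
\]

At the origin, $C_0\subseteq\{\|z\|\le\eta b\}$. So $Z_0$ is bounded by a variable that tends to $(\eps_1)_+^2$ as $\eta\to0$.

For $x\ne0$, we have $\rho>0$ and $N_{Rx}=RN_x\supseteq\R_+\times R(\rho B-z)$. Since $\|z\|\le\rho$, the closure of $\bigcup_RR(\rho B-z)$ contains a circular cone $\Gamma$ of half-angle $\arcsin(1-\eta)$. Hence $\limsup_R\cT_{Rx}(\eps)\le\dist^2(\eps,\R_+\times\Gamma)$. The law of this bound does not depend on $x$, and it tends to that of $(\eps_1)_-^2+(\eps_2)_-^2$ as $\eta\to0$.

Both limiting variables are at least $Q_{\chi^2_2,1-\alpha}$ with probability strictly less than $\alpha$. The first claim follows for small $\eta$ by Fatou's lemma.

Finally, choose $x$ with $(b,z,\mu)=(\eta^{-3/2},0,0)$. For $b'\ge-\eta^{-3/2}$, the sections of $N_x$ and $C_x$ at first coordinate $b'$ are $(\eta^{1/2}+\eta^2b')B$ and $(\eta^{-1/2}+\eta b')B$. As $\eta\to0$, we get $\cT_x(\eps)\to\eps_2^2+\dots+\eps_r^2$, which proves the second claim.
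\end{proof}

\subsection{Hardness of approximation}

For invertible $K$ with $p\ge2$, Theorem~\ref{thm:universal} and points far from the boundary show that $Q_{\chi^2_1,1-\alpha}\le D^*\le Q_{\bar\chi^2_p,1-\alpha}$. It is hard even to tell near which end of this range $D^*$ lies.

\begin{theorem}[Hardness of calibration]\label{thm:hard}
Fix $\alpha,\delta\in(0,1)$. Given an invertible rational $p\times p$ matrix $K$ and a vector $h\in\{0,1\}^p$, it is NP-hard to distinguish between
\[
\text{(a)}\quad D^*\le Q_{\chi^2_2,1-\alpha}+\delta
\qquad\text{and}\qquad
\text{(b)}\quad D^*\ge Q_{\chi^2_p,1-\alpha}-p^\delta .
\]
This holds even if $h$ has two nonzero entries and the condition number of $K$ is polynomial in $p$. It also holds for the sliced threshold $\sup\{Q(x):x\ge0,\ h^\top x=\mu\}$ at a given $\mu$.
\end{theorem}

\begin{proof}
Fortune, Hopcroft and Wyllie \cite{FHW} proved that the following problem is NP-complete: given distinct vertices $s_1,t_1,s_2,t_2$ of a directed graph, decide whether there are vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$. Add the arc $a^*=(t_1,s_2)$, and put $v_0=s_1$ and $v_1=t_2$. The question becomes whether some simple path from $v_0$ to $v_1$ contains $a^*$. We may delete all arcs entering $v_0$ or leaving $v_1$. Call the resulting graph $(V,E)$. By adding isolated vertices, we may assume that $N=|V|+|E|$ is large.

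\emph{Construction.} Put $p=N^{\lceil2/\delta\rceil}$, $q=p-N$ and $M=p^3$. The vector $x\in\R^p$ consists of a potential $\pi_v$ for each vertex $v\ne v_0$, a slack $\sigma_a$ for each arc, a scalar $\tau$, and a block $w\in\R^q$. Set $\pi_{v_0}=0$, $\rho=\one^\top w$ and $\bar w=\rho/q$. For each arc $a=(u,v)$, let
\[
b_a(x)=\sigma_a+\pi_v-\pi_u+\rho\,1\{a=a^*\}.
\]
Define $h^\top x=\pi_{v_1}+\tau$ and
\[
Kx=\Big(M^2b(x),\ \ M\tau,\ \ M^{-1}\pi_{v_1},\ \ M^{-2}(\pi_v)_{v\ne v_0,v_1},\ \ (w-\bar w\one)+M^{-1}\bar w\one\Big).
\]
From $Kx$ one recovers $\tau,\pi,w$ and then $\sigma$. So $K$ is invertible, and the norms of $K$ and $K^{-1}$ are polynomial in $p$. For every simple path $P$ from $v_0$ to $v_1$, the potentials telescope:
\begin{equation}\label{eq:tele}
\sum_{a\in P}b_a(x)=\sum_{a\in P}\sigma_a+\pi_{v_1}+\rho\,1\{a^*\in P\}.
\end{equation}
Thus the functional competes with the large block $w$ only along paths through $a^*$.

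Let $y=Kx+\eps$, and let $\tilde x$ minimize $\|K\tilde x-y\|$ over a closed convex set containing $x$. Then $\|y-K\tilde x\|$ and $\|K(\tilde x-x)\|$ are both at most $\|\eps\|$. Reading off the blocks of $K$, we get
\begin{equation}\label{eq:close}
\begin{gathered}
\|b(\tilde x)-b(x)\|\le\|\eps\|/M^2,\qquad |\tilde\tau-\tau|\le\|\eps\|/M,\qquad |\tilde\pi_{v_1}-\pi_{v_1}|\le M\|\eps\|,\\
|\tilde\pi_v-\pi_v|\le M^2\|\eps\|,\qquad |\tilde\sigma_a-\sigma_a|\le3M^2\|\eps\| .
\end{gathered}
\end{equation}
The last bound also uses $|\tilde\rho-\rho|\le\sqrt q\,M\|\eps\|$.

\emph{If no simple path from $v_0$ to $v_1$ contains $a^*$, then (a) holds.} Fix any $x\ge0$, and let $\hat x$ be the fit over $\R^p_+$. We turn $\hat x$ into a null point $x'$ at small cost. Let $d(v)\in[0,\infty]$ be the distance from $v_0$ to $v$ for the arc lengths $\hat\sigma$, and put
\[
m=\min\{\pi_{v_1},\ \hat\pi_{v_1}+d(v_1)\}.
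\]
If $m\le\hat\pi_{v_1}$, obtain $\pi'$ from $\hat\pi$ by lowering only the potential of $v_1$ to $m$. Otherwise, put $\pi'_v=\hat\pi_v+\min\{d(v),m-\hat\pi_{v_1}\}$. Set $w'=\hat w$ and $\tau'=\tau+\pi_{v_1}-m$, and define $\sigma'$ by $b(x')=b(\hat x)$.

We have $\sigma'\ge0$: in the first case because no arc leaves $v_1$, and in the second by the triangle inequality. Hence $x'\ge0$, $\pi'_{v_1}=m$ and $h^\top x'=h^\top x$. Since $m$ lies between $\pi_{v_1}$ and $\hat\pi_{v_1}$, \eqref{eq:close} gives $|\pi_v'-\hat\pi_v|\le M\|\eps\|$ for all $v$.

If $m<\pi_{v_1}$, take a shortest simple path $P$ from $v_0$ to $v_1$. It avoids $a^*$, so \eqref{eq:tele} gives $\sum_Pb_a(\hat x)=m$ and $\sum_Pb_a(x)\ge\pi_{v_1}$. In all cases, therefore,
\[
0\le\pi_{v_1}-m\le\sqrt N\,\|\eps\|/M^2 .
\]

Put $\eta=\sqrt N/M$ and compare the residuals of $x'$ and $\hat x$. They agree in the first and last blocks. In the fourth block they differ by a vector of norm at most $\eta\|\eps\|$. In the second and third blocks, the residual of $x'$ is within $\eta\|\eps\|$ of the corresponding noise coordinates $\xi_1$ and $\xi_2$. Consequently,
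\[
Z_x\le\|y-Kx'\|^2-\|y-K\hat x\|^2\le\xi_1^2+\xi_2^2+9\eta\|\eps\|^2 .
\]
The right side does not depend on $x$, and $\mathbb E\,\eta\|\eps\|^2=\eta p\to0$. So (a) holds for large $N$.

\emph{If a simple path $P$ from $v_0$ to $v_1$ contains $a^*$, then (b) holds.} Choose $x$ with $w=0$, $\tau=0$, and $\pi_v=M^3$ for all $v\ne v_0$. Let $\sigma_a=0$ on $P$ and $\sigma_a=M^3$ off $P$. We work on the event $\|\eps\|\le p$, which has probability at least $1-1/p$ by Markov's inequality.

Let $x'$ be the fit under the null, so that $\pi'_{v_1}+\tau'=M^3$. By \eqref{eq:tele}, $\sum_P(b_a(x')-b_a(x))\ge\rho'-\tau'$. Then \eqref{eq:close} gives $\rho'\le2p/M$. Since $w'\ge0$, the last block of $Kx'$ has norm at most $\|w'\|\le\rho'\le2p/M$.

We now improve the fit by leaving the null. Let $\eps_w$ be the last block of the noise, and put $w^\circ=\eps_w+p\one\ge0$ and $\rho^\circ=\one^\top w^\circ\le2p^2$. Obtain $x''$ from $x'$ by adding $w^\circ$ to $w'$, subtracting $\rho^\circ$ from the potentials of the vertices that follow $a^*$ on $P$, and adjusting the slacks so that $b$ is unchanged. The slacks on $P$ do not move, and the others move by at most $\rho^\circ$. By \eqref{eq:close}, the potentials of $x'$ at vertices $v\ne v_0$ and its slacks off $P$ are at least $M^3-3M^2p\ge\rho^\circ$. Thus $x''\ge0$.

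We have $K(x''-x')=g+\zeta$, where $g$ is the centered vector $\eps_w-\bar\eps_w\one$ placed in the last block, and $\|\zeta\|\le3\rho^\circ/M\le6/p$. The residual $\omega=y-Kx'$ satisfies $\|\omega\|\le p$ and $\langle\omega,g\rangle\ge\|g\|^2-2/p$. Hence, for large $p$,
\[
Z_x\ge\|\omega\|^2-\|\omega-g-\zeta\|^2
=2\langle\omega,g\rangle-\|g\|^2+2\langle\omega-g,\zeta\rangle-\|\zeta\|^2\ge\|g\|^2-25 .
\]
Since $\|g\|^2\sim\chi^2_{q-1}$, it follows that $Q(x)\ge Q_{\chi^2_{q-1},\,1-\alpha-1/p}-25$.

The Cornish--Fisher expansion \cite{FC} states that $Q_{\chi^2_j,1-a}=j+z_a\sqrt{2j}+O(1)$, uniformly for $a$ in compact subsets of $(0,1)$. Therefore $Q(x)\ge Q_{\chi^2_p,1-\alpha}-O(N)$. As $N\le p^{\delta/2}$, (b) holds for large $N$.

The bound in the first case holds for all $x$, and the point used in the second has $h^\top x=p^9$. This proves the statement on the sliced threshold, with $\mu=p^9$.
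\end{proof}

\begin{corollary}[No efficient improvement]
Fix $c<1$. Unless $\mathrm P=\mathrm{NP}$, every polynomial-time algorithm that always returns a valid threshold returns more than $cp$ on some arbitrarily large problems satisfying (a). The same holds for bounded-error randomized algorithms unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{corollary}

\begin{proof}
For large $p$, every valid threshold in case (b) exceeds $cp$. An algorithm violating the claim would thus distinguish (a) from (b).
\end{proof}

\section{Discussion}\label{sec:discussion}

Calibrating the likelihood ratio differs sharply from calibrating $\lambda^2_u$ or $\lambda^1$. Over a cone, the optimal thresholds of the surrogates come from one simulation at the origin. For $\lambda^2_c$, the worst case at rank $r$ is exactly $\bar\chi^2_r$, and no efficient algorithm can guarantee to detect when a much smaller threshold would do. Problem-specific calibration therefore needs structure, such as a single constraint or sign coherence.

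Several questions remain. In sign-coherent problems we calibrate each side exactly, but we locate the common two-sided threshold only within the bounds of Corollary~\ref{cor:two}. Below the two-sigma level, Theorem~\ref{thm:one} decides the Burrus conjecture for one constraint, but we have no classification for several. Finally, Theorem~\ref{thm:hard} concerns thresholds fixed before seeing the data, and operators whose condition number grows with $p$. It does not rule out efficient calibration for well-conditioned operators, or efficient data-dependent thresholds.

\end{document}
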